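# Deciding Which Metric Temporal Properties with Past Are Deterministic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some sentences of Metric Interval Temporal Logic with past ($\mathsf{MITL}^{+p}$) can be translated to deterministic timed automata, and others cannot. In the pointwise semantics, Akshay, Contractor, Gastin, Govind and Srivathsan gave such a translation for a syntactic fragment, in which future operators occur only at the top level. We determine the largest negation-closed fragment for which their translation theorem holds, over finite and over infinite timed words. Membership in this fragment is decidable with no bound given on the number of clocks. It is EXPSPACE-complete, and PSPACE-complete for unary constants. For each sentence of the fragment we construct a deterministic automaton with at most one clock more than the minimum. In the worst case, doubly exponentially many clocks are necessary and sufficient.

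## 1 Introduction

Model checking benefits from a deterministic automaton for the specification, because the product then has no more runs than the model. For timed specifications such an automaton need not exist. Maler, Ničković and Pnueli [14] showed, over signals, that past MITL is deterministic and future MITL is not.

Akshay et al. [1] asked how far determinism extends beyond the past in the pointwise semantics. Their main theorem concerns the fragment $\mathsf{detMITL}^{+p}$, whose sentences are Boolean combinations of future operators applied to past formulas. For each such sentence $\Phi$ it gives a deterministic network whose run eventually remains in bad configurations exactly when $\Phi$ is violated. The syntactic condition is not necessary. For instance, $\mathsf G(p\to\mathsf F_{[0,2]}q)$ lies outside the fragment but is deterministic, whereas $\mathsf G(p\to\mathsf F_{[1,2]}q)$ is not deterministic.

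We replace the syntactic condition by an exact one. Call a sentence *deterministic* if the conclusion of that theorem holds for it and for its negation. Our contributions are as follows.

1. We characterise the deterministic sentences of full $\mathsf{MITL}^{+p}$. The main invariant is the *width*, which counts the timestamps that must be remembered.
2. We show that determinism is decidable, with the same complexity as satisfiability.
3. We translate every deterministic sentence to a deterministic automaton whose number of clocks is optimal up to an additive 1.
4. We prove matching doubly exponential bounds on this number. Hence the linear size obtained in [1] cannot extend to all deterministic sentences.

Over finite words this settles the question. Over infinite words we use the acceptance condition of [1], for both $\Phi$ and $\neg\Phi$. We do not settle the variant with arbitrary parity conditions (see Section 7).

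**Related works.** Determinisability of timed automata is undecidable [10, 19]. Clemente, Lasota and Piórkowski [9] showed that it remains undecidable for one-clock automata, unless the number of clocks of the target is fixed. They also decided deterministic separability for a fixed number of clocks [8]. Applied to automata for $\Phi$ and $\neg\Phi$, this decides whether $k$ clocks suffice over finite words, which is the closest earlier result we know. It gives no bound on $k$, and separability without such a bound is reported open in [13]. Sufficient conditions for determinism appear in [4] and, assuming bounded variability, in [16]. The recent procedures for full MITL [7, 11] are nondeterministic.

We borrow several ideas. Width is a timed version of memorable values [5] and least supports [6], and the residual automaton of Section 4.1 follows [9]. Section 4.2 adapts classical arguments on $\omega$-languages [12, 15]. Stacking unit intervals as rows comes from [17], and keeping only first and last witnesses from [1, 14]. Our pumping pattern has the shape of the infinite-ambiguity criterion of Weber and Seidl [20]. The main new step is Section 5, which decides whether the width is finite and bounds it when it is.

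**Structure of the paper.** Section 2 fixes the logic and the automata, and Section 3 states the main theorem. Section 4 gives the translation and Section 5 analyses the width. Section 6 proves the lower bounds and assembles the theorem. Two syntactic constructions are in the Appendix.

## 2 Sentences and deterministic timed automata

A timed word is a nonempty sequence $(a_0,\tau_0)(a_1,\tau_1)\cdots$ of sets of propositions with non-decreasing real timestamps. We treat two settings in parallel. In the *finite setting*, a *word* is a finite timed word. In the *infinite setting*, it is an infinite non-Zeno one.

A *prefix* $u$ is a finite timed word, and $T(u)$ is its last timestamp. A *continuation* of $u$ is a sequence $v$ such that $uv$ is a word. It may be empty in the finite setting. We allow negative timestamps for convenience, since the logic is invariant under translation.

### 2.1 The logic

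We use $\mathsf{MITL}^{+p}$ as in [1]. It has Boolean connectives and the operators $\mathsf X_I,\mathsf Y_I,\mathsf U_I,\mathsf S_I$, where $I$ has endpoints in $\mathbb N\cup\{\infty\}$.

- $\varphi\,\mathsf U_I\,\psi$ holds at $i$ if some $j\ge i$ satisfies $\psi$, $\tau_j-\tau_i\in I$, and $\varphi$ holds at $i,\dots,j-1$.
- $\mathsf X_I\varphi$ holds at $i$ if position $i+1$ exists and satisfies $\varphi$, and $\tau_{i+1}-\tau_i\in I$.
- $\mathsf S_I$ and $\mathsf Y_I$ are the mirror images, and $\mathsf F,\mathsf G,\mathsf P$ are derived as usual.

Intervals of $\mathsf U$ and $\mathsf S$ are $[0,0]$ or non-singleton, except at the top level. Sentences are evaluated at position 0. The size $|\Phi|$ is the number of distinct subformulas plus the bit length of the largest constant.

A *core formula* is built from propositions and an atom $z$, using Boolean connectives, the untimed $\mathsf X,\mathsf Y,\mathsf U,\mathsf S$, and operators $\Diamond_I$. The atom $z$ says that the next position exists and has the same timestamp. In $\Diamond_I$, the interval $I\subseteq\mathbb R\setminus\{0\}$ has integer endpoints $b<c$. The formula $\Diamond_I\psi$ holds at $i$ if some position $j$ with $\tau_j-\tau_i\in I$ satisfies $\psi$.

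**Lemma 1.** *Every sentence can be rewritten in polynomial time as an equivalent core formula, with linearly many subformulas and no larger constants.*

The proof is in the Appendix. From now on $\Phi$ is a core formula with $n$ subformulas, whose constants have absolute value at most $C\ge1$. We write $L$ for its set of models. We use the standard translation to nondeterministic automata, due to [3] for future MITL and given in [11] for the pointwise semantics with past.

**Fact 2.** *There is a nondeterministic timed automaton without silent transitions that accepts $L$, by final locations or by a Büchi condition according to the setting. Its number of clocks, its constants and the bit length of its locations are polynomial in $n$ and $C$. Its transitions can be computed in space polynomial in $n$ and $C$, and so satisfiability can be decided in such space.*

We may assume that this automaton ignores the delay before the first event.

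### 2.2 The determinisability problem

A *deterministic timed automaton* (DTA) has finitely many locations and clocks, and exactly one run on each timed word with non-negative timestamps. Guards compare clocks with integers. Updates are $x:=y$ or $x:=c$ with $c\in\mathbb N\cup\{\infty\}$. A deterministic and complete network in the sense of [1] becomes a DTA by taking the product of its components.

**Definition 3.** In the finite setting, a DTA *captures* $\Phi$ if it accepts $L$ by final locations. In the infinite setting, it *captures* $\Phi$ if it has a set $\mathsf{Bad}$ of locations such that $w\not\models\Phi$ iff the run on $w$ eventually remains in $\mathsf{Bad}$. The sentence $\Phi$ is *deterministic* if each of $\Phi$ and $\neg\Phi$ is captured by some DTA.

If $\mathcal D$ captures $\Phi$ in the infinite setting, then a model $\mathcal M$ violates $\Phi$ iff some non-Zeno run of $(\mathcal M,\mathcal D)$ eventually remains in $\mathsf{Bad}$. This is the conclusion of the theorem of [1]. The fragment $\mathsf{detMITL}^{+p}$ is closed under negation, so all its sentences are deterministic. The deterministic sentences form the largest negation-closed fragment with this property.

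A DTA is *weak* if $\mathsf{Bad}$ is a union of strongly connected components (SCCs) of its location graph. A weak DTA that captures $\Phi$ also captures $\neg\Phi$, by complementing $\mathsf{Bad}$.

## 3 The deterministic fragment

Let $\Gamma$ be the group of increasing bijections $\pi:\mathbb R\to\mathbb R$ with $\pi(t+1)=\pi(t)+1$. It acts on timestamps and preserves the truth of all formulas. Let $\Gamma_S$ be the subgroup fixing a set $S$ pointwise. The *residual* of a prefix is $\mathrm{Res}(u)=\{v: uv\in L\}$, and $\mathrm{Res}(\pi u)=\pi\,\mathrm{Res}(u)$.

A *column* is a class of reals modulo 1. Let $f$ be a column that contains a timestamp of $u$ but not $T(u)$. We write $u^{f,\varepsilon}$ for the result of adding $\varepsilon$ to all timestamps of $u$ in $f$. For small $|\varepsilon|$ this is an image of $u$ under $\Gamma$.

A continuation $v$ has finitely many events up to time $T(u)+C+1$. So, once $v$ and the sign of $\varepsilon$ are fixed, the truth values of all subformulas in $u^{f,\varepsilon}v$ are the same for all small enough $|\varepsilon|$. Below, $\varepsilon$ is always this small.

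**Definition 4.** Such a column $f$ is *sensitive* in $u$ if, for some continuation $v$ and some sign of $\varepsilon$, exactly one of $uv$ and $u^{f,\varepsilon}v$ is in $L$. The *width* $N(\Phi)$ is the supremum, over all prefixes, of the number of sensitive columns.

A sensitive column contains a timestamp of $u$ in $[T(u)-C,T(u))$, since otherwise moving it changes no comparison made by $\Phi$.

**Example 5.** The sentence $\mathsf G(p\to\mathsf F_{[1,2]}q)$ has infinite width. Let $u$ have $p$-events at times $0<t_1<\dots<t_m<1$, followed by an empty event at time $t_{m+1}=1$. Let $v_i$ have $q$-events at times $t_i+1$ and $t_{i+1}+2$, and no other $p$ or $q$. Then $uv_i$ satisfies the sentence, and increasing $t_i$ slightly violates it. So all $m$ columns are sensitive.

**Theorem 6.** *The following hold in both settings.*

1. *Deciding whether an $\mathsf{MITL}^{+p}$ sentence is deterministic is EXPSPACE-complete. It is PSPACE-complete when constants are written in unary.*
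2. *For every deterministic $\Phi$ one can compute a DTA with $N(\Phi)+1$ clocks that captures $\Phi$, and is weak in the infinite setting. Every DTA capturing $\Phi$ has at least $N(\Phi)$ clocks.*
3. *Every deterministic $\Phi$ has $N(\Phi)\le 2^{2^{O(|\Phi|)}}$. There are deterministic sentences $\Phi_m$ of size $O(m)$, with constants at most 1, such that $N(\Phi_m)\ge 2^{2^m}-1$.*

We first show that the sensitive columns are exactly those on which the residual depends.

**Lemma 7.** *Let $S\subseteq\mathbb R$ be finite and contain $T=T(u)$. Then $\mathrm{Res}(u)$ is $\Gamma_S$-invariant iff every sensitive column of $u$ meets $S$.*

*Proof.* If a sensitive column $f$ misses $S$, then $u^{f,\varepsilon}=\pi u$ for some $\pi\in\Gamma_S$, and $\pi\,\mathrm{Res}(u)\ne\mathrm{Res}(u)$.

Conversely, let $\pi\in\Gamma_S$. Represent the columns of $u$ other than that of $T$ by $c_1<\dots<c_k$ in $(T,T+1)$. We slide each $c_i$ continuously to $\pi(c_i)$, one at a time. We first move those with $\pi(c_i)>c_i$, from right to left, and then those with $\pi(c_i)<c_i$, from left to right.

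No two columns meet, so each intermediate prefix is an image of $u$ under $\Gamma$. A column that moves does not meet $S$, so it is not sensitive in $u$, nor at any point of its slide. For each $v$, membership in $L$ is therefore locally constant along the slide, hence constant. Thus $\mathrm{Res}(\pi u)=\mathrm{Res}(u)$. ∎

**Lemma 8.** *A DTA that captures $\Phi$ has at least $N(\Phi)$ clocks.*

*Proof.* Take any prefix $u$, translated so that its timestamps are non-negative. After $u$, each finite clock $x$ has value $T(u)-s_x$ for some real $s_x$. Let $S$ consist of $T(u)$ and these reals. For $\pi\in\Gamma_S$, every guard has the same outcome on $uv$ as on $u\,\pi(v)$, so both runs take the same transitions. Hence $\mathrm{Res}(u)$ is $\Gamma_S$-invariant. By Lemma 7, each sensitive column contains some $s_x$. ∎

## 4 From finite width to deterministic timed automata

### 4.1 The residual automaton

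Assume that $N=N(\Phi)$ is finite. For a prefix $u$, let $s_0=T(u)$, and let $s_1<\dots<s_k$ be the latest timestamps of $u$ in its sensitive columns. The *type* of $u$ is the $\Gamma$-orbit of the tuple $(\mathrm{Res}(u),s_0,\dots,s_k)$.

**Lemma 9.** *There are finitely many types. There is a DTA $\mathcal R$ with $N+1$ clocks whose location after $u$ is the type of $u$, and whose clock $x_i$ then measures the time since $s_i$.*

*Proof.* The $s_i$ lie in $[s_0-C,s_0]$, so the tuples $(s_0,\dots,s_k)$ form finitely many orbits. Fix one tuple and let $S=\{s_0,\dots,s_k\}$.

Describe a configuration at time $s_0$ of the automaton of Fact 2 by its location and the last reset times of its clocks, omitting clocks above its largest constant. The group $\Gamma_S$ has finitely many orbits on these configurations. The residual $\mathrm{Res}(u)$ is a union of languages of configurations, hence the union of all such languages that it contains. By Lemma 7, the set of configurations whose language it contains is $\Gamma_S$-invariant. This leaves finitely many possible residuals.

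Now let $u'=u\,(a,t)$. The set $\mathrm{Res}(u')$ is determined by $\mathrm{Res}(u)$, $a$ and $t$, and is $\Gamma_{S\cup\{t\}}$-invariant. By Lemma 7, the sensitive columns of $u'$ are determined by $\mathrm{Res}(u')$ and $t$, and each of them meets $S$. Their latest timestamps are thus among $s_0,\dots,s_k$. So the tuple of $u'$ is a function of the tuple of $u$, of $a$ and of $t$, and this function commutes with $\Gamma$.

If $t-s_0\le C$, comparing each $t-s_i$ with the integers up to $2C$ determines the $\Gamma_S$-orbit of $t$. These comparisons therefore determine the new type and which clocks to keep. If $t-s_0>C$, then $u'$ has no sensitive column. Its type does not depend on $t$, because no $\Diamond_I$ relates a position of $u$ to a position after $u$.

In both cases, $\mathcal R$ copies the kept clocks to their new indices and resets $x_0$. An extra initial location reads the first event. Guard outcomes that never arise are given self-loops. ∎

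The construction has the following property.

> $(\star)$ If $u$ and $u'$ have the same type, some $\pi\in\Gamma$ maps $\mathrm{Res}(u)$ onto $\mathrm{Res}(u')$. For every continuation $v$ of $u$, the automaton $\mathcal R$ visits the same locations on $v$ after $u$ as on $\pi(v)$ after $u'$.

In the finite setting, declare a type final if its residual contains the empty continuation. Then $\mathcal R$ captures $\Phi$. With Lemma 8, this shows that **over finite words, $\Phi$ is deterministic iff its width is finite**.

### 4.2 Infinite words

Call an SCC of $\mathcal R$ *mixed* if the runs on some word in $L$ and on some word outside $L$ both eventually remain in it. If no SCC is mixed, let $\mathsf{Bad}$ be the union of the SCCs in which the run on some word outside $L$ eventually remains. Then $\mathcal R$ is weak and captures $\Phi$. Since $\mathcal R$ may be very large, we detect mixed components without building it.

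Let $\mathcal A$ and $\mathcal B$ be Büchi automata for $\Phi$ and $\neg\Phi$, given by Fact 2. The automaton $\mathcal P(\mathcal A,\mathcal B)$ runs three components in parallel: $\mathcal B$, a copy of $\mathcal A$ called the *trunk*, and an optional second copy of $\mathcal A$ called the *branch*. At any event it may discard the branch, or *spawn* a new branch by copying the configuration of the trunk. It has one more clock $y$. A transition taken with $y\ge1$ is a *tick*, and resets $y$.

**Definition 10.** An *oscillation* of $(\mathcal A,\mathcal B)$ is a reachable SCC of the region graph [2] of $\mathcal P(\mathcal A,\mathcal B)$ that contains:

- a vertex at which $\mathcal B$ is accepting, and
- a cycle with a tick, along which the branch is present, is never respawned, and visits an accepting location.

**Lemma 11.** *Over infinite words, $\Phi$ is deterministic iff $N(\Phi)$ is finite and neither $(\mathcal A,\mathcal B)$ nor $(\mathcal B,\mathcal A)$ has an oscillation. In that case $\mathcal R$ has no mixed SCC.*

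*Proof.* Finite width is necessary by Lemma 8. Suppose that $(\mathcal A,\mathcal B)$ has an oscillation and that $\mathcal D$ captures $\Phi$. Recall that a path of the region graph can be followed from every configuration in its first region.

Reach the cycle of the oscillation. Iterating it forever would produce a non-Zeno word accepted by $\mathcal A$. So after finitely many iterations, and at least one, $\mathcal D$ has made a new visit outside $\mathsf{Bad}$. Now go to the vertex where $\mathcal B$ is accepting, return to the cycle, and repeat. The limit word is non-Zeno and accepted by $\mathcal B$, yet $\mathcal D$ leaves $\mathsf{Bad}$ infinitely often. This is a contradiction. The same argument applies to $\neg\Phi$.

For the converse, assume that the width is finite and that $\mathcal R$ has a mixed SCC. We find an oscillation. By $(\star)$, every prefix with its type in this SCC has a continuation into $L$ and a continuation out of $L$, both keeping $\mathcal R$ in the SCC.

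We build a word $w$ in stages, starting from such a prefix. At stage $m$, continue the current prefix into $L$ in this way, and take an accepting run of $\mathcal A$. Truncate the word and the run once the run has made $m$ accepting visits after the current prefix, pairwise at least one time unit apart. Call the truncated run $\rho_m$. Then do the same with a continuation out of $L$ and with $\mathcal B$.

The word $w$ is non-Zeno. By symmetry, assume that $w\notin L$, and fix an accepting run of $\mathcal B$ on $w$. The runs of $\mathcal A$ on prefixes of $w$ form a finitely branching tree. By König's lemma there is an infinite run $\rho$, each prefix of which is shared by infinitely many $\rho_m$.

Use $\rho$ as the trunk. At a position $i$, choose $m\ge i$ such that stage $m$ starts after $i$ and $\rho_m$ agrees with $\rho$ up to $i$. Spawn a branch, let it follow $\rho_m$ to its end, and discard it. Repeat this forever.

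The resulting path in the region graph eventually stays in one SCC, where $\mathcal B$ is accepting at some vertex. For large $m$, two of the $m$ accepting visits of the branch occur at the same vertex. They are at least one time unit apart, so the cycle between them contains a tick. This is an oscillation. ∎

Vertices of the region graph have size polynomial in $n$ and $C$. Finding an oscillation takes a constant number of reachability tests, so it can be done in space polynomial in $n$ and $C$.

## 5 Deciding whether the width is finite

We define a *pattern*, whose existence is expressible in the logic, and prove the following.

**Theorem 12.** *If $\Phi$ has a pattern, its width is infinite. If it has none, its width is at most $2^{O(3^n n^3C^2)}$.*

### 5.1 Rows, views and patterns

In this section prefixes are translated so that $T(u)=0$. *Row* $r$ is the time interval $[r,r+1)$, and columns are identified with numbers in $[0,1)$. Let $h=(n+1)C$. The rows $-h\le r<0$ are *near*, and the rows $-h-C\le r<-h+C$ are *junction* rows. All positions of $uv$ in these rows belong to $u$.

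The *label* of a position is the set of subformulas of $\Phi$ true there. By induction on subformulas, an assignment of labels to a word is the true one iff it satisfies three conditions.

- **(L1)** Each label is correct for propositions, for $z$ and for Boolean connectives.
- **(L2)** Consecutive labels obey the usual one-step rules for $\mathsf X,\mathsf Y,\mathsf U,\mathsf S$. The first label, and the last one if it exists, obey the boundary rules. No Until is postponed forever.
- **(L3)** $\Diamond_I\psi$ labels a position at time $t$ iff $\psi$ labels a position with timestamp in $t+I$.

A position is *extremal* if, for some $\psi$, it is the first or the last position of its row labelled with $\psi$. The *view* of a row from a column $\gamma$ records, for each $\psi$, whether $\psi$ occurs in the row and, if so, how the columns of its first and last occurrences compare with $\gamma$.

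The interval $t+I$ has length at least 1, so it cannot lie strictly between two positions of one row. It therefore contains an occurrence of $\psi$ iff it contains the first or last occurrence in some row. Consequently, *the right-hand side of (L3) depends only on the views, from the column of $t$, of the rows at distance at most $C$ from the row of $t$.* This is where non-punctuality is used.

A *cut* of a word $W$ is a column $\gamma\in(0,1)$ containing none of its timestamps. A row has the same view from two cuts iff it has no extremal position between them. The view is then constant between the cuts. The *profile* $P_W(\gamma)$ consists of:

- the views from $\gamma$ of the rows $-h-C\le r<C$;
- for each near row $r$, the labels of the last position of $W$ before time $r+\gamma$ and of the first position after it, with $\bot$ for a missing position.

There are $2^{O(nh)}$ profiles.

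**Definition 13.** Let $\alpha<\beta$ be cuts of three words $W^-,W,W^+$. The triple is a *pump* on $(\alpha,\beta)$ if:

- **(P1)** $P_{W^-}(\alpha)=P_{W^-}(\beta)=P_W(\alpha)$;
- **(P2)** $P_{W^+}(\alpha)=P_{W^+}(\beta)=P_W(\beta)$;
- **(P3)** in $W$, each junction row has the same view from $\alpha$ and from $\beta$.

A *pattern* consists of a prefix $u$, columns $\alpha<f<\beta$, a sign for $\varepsilon$, and continuations $v,v^-,v^+,\tilde v^-,\tilde v^+$. We require that exactly one of $uv$ and $u^{f,\varepsilon}v$ is in $L$, and that both
$$(uv^-,\ uv,\ uv^+)\qquad\text{and}\qquad(u\tilde v^-,\ u^{f,\varepsilon}v,\ u\tilde v^+)$$
are pumps on $(\alpha,\beta)$.

**Lemma 14.** *One can compute in polynomial time a core formula that is satisfiable iff $\Phi$ has a pattern. For each $k$, one can also compute a core formula that is satisfiable iff $N(\Phi)\ge k$.*

The proof is in the Appendix.

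### 5.2 Pumping

**Lemma 15.** *If $\Phi$ has a pattern, then $N(\Phi)=\infty$.*

*Proof.* Fix $m$. Choose disjoint open subintervals $J_0<J_1<\dots<J_m$ of $(\alpha,\beta)$ and increasing bijections $g_k:(\alpha,\beta)\to J_k$. The *block* of a row is its sequence of positions with columns in $(\alpha,\beta)$.

Given a pump $(W^-,W,W^+)$ and $1\le j\le m$, we build a labelled word $W[j]$ from $W$ as follows.

- In the rows $r<-h$, move the block into $J_0$ by $g_0$.
- In the rows $r\ge-h$, move the block into $J_j$ by $g_j$.
- In each near row, insert into $J_k$, by $g_k$, a copy of the block of that row in $W^-$ for $1\le k<j$, and in $W^+$ for $j<k\le m$.

All positions keep their letters and labels. We claim that this is the true labelling of $W[j]$, and that its first label is that of $W$.

*Condition (L1).* This holds because groups of simultaneous positions are neither split nor merged.

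*Condition (L2).* Suppose a nonempty block of $W^-$ is inserted in row $r$. Let $\lambda,\lambda'$ be the labels of $W$ just before and just after $r+\alpha$. By (P1), the block begins with $\lambda'$ and ends with $\lambda$. In particular, neither is $\bot$. The block is inserted between a label $\lambda$ and a label $\lambda'$, so the only pair of consecutive labels created is $(\lambda,\lambda')$, which occurs in $W$. This remains true under repeated insertions. Blocks of $W^+$ are handled in the same way at $r+\beta$. There are finitely many insertions and none is at an end of the word. So the first label, the boundary rules and the fulfilment of Untils are preserved.

*Condition (L3).* Suppose $\psi$ occurs in an inserted block of $W^-$. By (P1), this row of $W^-$ has occurrences of $\psi$ on both sides of $\alpha$, and hence so does the same row of $W$. In $W[j]$, these occurrences of $W$ surround $J_1,\dots,J_{j-1}$. The same argument applies to $W^+$ with $\beta$. So the first and last occurrences of each $\psi$ in each row of $W[j]$ are the images of those in $W$.

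Consider a position of $W$, and an extremal position of $W$ at most $C$ rows away. The comparison between their columns can change only if both lie in blocks, one in a row $<-h$ and the other in a row $\ge-h$. The extremal position would then lie in the block of a junction row, which (P3) excludes. So the positions of $W$ keep the views that matter for (L3).

Next consider a position inserted from $W^-$. The rows within distance $C$ of it lie in $[-h-C,C)$. By (P3), any extremal position in the blocks of these rows of $W$ has been moved into $J_j$, to the right of the inserted position. The inserted position thus has the views of $W$ from $\alpha$. By (P1), these are the views it had in $W^-$. Symmetrically, a position inserted from $W^+$ has the views of $W$ from $\beta$, which are those it had in $W^+$. This proves the claim, so $W[j]\in L$ iff $W\in L$.

Apply the construction to the first pump of the pattern. In the near rows, all three words have the blocks of $u$. The result is therefore $u_mv_j$, where the prefix $u_m$ *does not depend on $j$*, and $v_j$ is $v$ with its blocks moved by $g_j$.

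Apply it also to the second pump, with the same $g_1,\dots,g_m$. This time choose $g_0$ so that the blocks of the rows $r<-h$ land exactly where they did before. This is possible because $u$ and $u^{f,\varepsilon}$ have order-isomorphic finite sets of columns. The result is
$$u_m^{\,g_j(f),\,\delta}\,v_j,\qquad\text{where }\delta=g_j(f+\varepsilon)-g_j(f).$$
Here $g_j(f)$ is a column of $u_m$, because $f$ is sensitive in $u$ and so has an event in a near row. Moreover, $\delta$ tends to 0 with $\varepsilon$.

Exactly one of the two resulting words is in $L$. Hence $g_1(f),\dots,g_m(f)$ are all sensitive in $u_m$. ∎

### 5.3 Finding a pattern

Fix a prefix $u$. The next two lemmas limit the influence of a continuation on the labels of $u$.

**Lemma 16.** *As $v$ varies, the labelling of the positions of $uv$ before time $-nC$ takes at most $2^n$ values.*

*Proof.* For a subformula $\psi$, let $d(\psi)\le n$ be its nesting depth of $\Diamond$. Let $D_\psi$ be the set of positions before time $-d(\psi)C$. The first position $i_\psi$ outside $D_\psi$ belongs to $u$.

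If $\psi=\mathsf X\varphi$, record the truth value of $\varphi$ at $i_\psi$. If $\psi$ is an Until, record its own truth value at $i_\psi$. By induction, $u$ and these at most $n$ bits determine each $\psi$ on $D_\psi$. For $\psi=\Diamond_I\varphi$, this is because every possible witness for a position of $D_\psi$ lies in $D_\varphi$. The other cases are immediate. ∎

In particular, the junction rows have at most $2^n$ labellings.

**Lemma 17.** *For each near row there is a family of at most $3^n$ labellings of its positions, depending only on $u$, with the following property. For every $v$, the row splits into at most $3^n$ pieces of consecutive positions, on each of which the labelling of $uv$ agrees with a member of the family.*

*Proof.* We add the subformulas one at a time, smaller ones first. Each step at most triples the size of the family and the number of pieces.

Extend each member to the next subformula $\psi$ in up to three ways: true everywhere, false everywhere, or *computed*. For an atom, the computed value is read from $u$. For a Boolean or untimed operator, it is obtained from the member's values for the arguments, treating the row as a finite word.

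Now consider a piece.

- For atoms and Boolean connectives, the computed extension is correct on the piece.
- For $\mathsf X\varphi$, it is correct except perhaps at the last position, which we split off.
- For $\varphi\,\mathsf U\,\varphi'$, it is correct up to the last position of the piece that satisfies $\varphi'\vee\neg\varphi$. On the rest of the piece, the true value is constant.
- The past operators are symmetric.
- For $\Diamond_I\varphi$, the times $t$ such that $t+I$ contains an occurrence of $\varphi$ form a union of intervals of length at least 1. This set meets the row in the union of an initial and a final segment. So the piece splits into at most three parts with constant values. ∎

Fix such a splitting for each word $W=uv$. The *turning columns* of $W$ are the columns of its extremal positions in the rows $-h-C\le r<C$, and the columns of the first and last positions of its pieces. Their number is at most
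$$K=2n(h+2C)+2h\,3^n.$$

Let $\gamma\le\gamma'$ be cuts with no turning column between them. In each near row, the positions between these cuts, if there are any, lie in a single piece together with their predecessor and successor. The *mode* of $W$ on $[\gamma,\gamma']$ consists of $P_W(\gamma)$ and, for each near row, either the family member used on that piece or "none".

Let $Q=2^{O(nh)}$ bound both the number of modes and the number of profiles. We have the following property.

> $(\star\star)$ If two words extending $u$ have the same mode on two such intervals, then they have the same profile at every common cut that lies in both intervals.

Indeed, views are constant on each interval. The two labels recorded for a near row are either constant, in the case "none", or read from the family member.

**Lemma 18.** *Let $M=4^nQ^4(Q^4+2)$. If $u$ has at least $M^{2K+1}$ sensitive columns, then $\Phi$ has a pattern.*

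*Proof.* Choose $M^{2K+1}$ sensitive columns. For each chosen $f$, fix a continuation $v_f$ and a sign that witness its sensitivity, and let $W_f=uv_f$. Choose cuts common to all the $W_f$ that enclose the chosen columns in consecutive *cells*, one per cell.

The word $u^{f,\varepsilon}v_f$ is the image of a word $\widetilde W_f=u\tilde v_f$ under an element of $\Gamma$ that is the identity outside the cell of $f$. These two words have the same profiles at the chosen cuts. Associate with $f$ the at most $2K$ turning columns of $W_f$ and $\widetilde W_f$.

*Choosing a scale.* Arrange the cells, in order, as the leaves of a complete $M$-ary tree of height $2K+1$. Each node stands for the interval of columns spanned by its leaves. Say that a leaf $f$ is *confined* at a proper ancestor $J$ if all turning columns of $f$ in $J$ lie in the child of $J$ containing $f$. A turning column prevents this for at most one ancestor. So every leaf is confined at some ancestor.

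There is a node $J$ each of whose children contains a leaf confined at $J$. Otherwise, we could descend from the root, always choosing a child with no leaf confined at the current node, and reach a leaf confined nowhere.

Let $\gamma_0<\dots<\gamma_M$ be the endpoints of the children of $J$. Choose a leaf $f_i\in(\gamma_{i-1},\gamma_i)$ confined at $J$, and write $W_i,\widetilde W_i$ for its two words.

*Choosing the words.* Colour $i$ by the modes of $W_i$ and $\widetilde W_i$ on $[\gamma_0,\gamma_{i-1}]$ and on $[\gamma_i,\gamma_M]$, and by their labellings of the junction rows. By Lemma 16 there are at most $4^nQ^4$ colours. So some set $E$ of $Q^4+2$ indices is monochromatic. Let $e=\max E$.

Let $a\in E\setminus\{e\}$. By $(\star\star)$, the profile $P_{W_i}(\gamma_a)$ has a single value $\ell(a)$ for all $i\in E$ with $i>a$, and a single value $\varrho(a)$ for all $i\in E$ with $i\le a$. Define $\tilde\ell(a)$ and $\tilde\varrho(a)$ in the same way from the $\widetilde W_i$. Two indices $a<b$ in $E\setminus\{e\}$ have the same four values. Put $\alpha=\gamma_a$ and $\beta=\gamma_b$, so that $\alpha<f_b<\beta$.

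The triple $(W_e,W_b,W_a)$ is a pump on $(\alpha,\beta)$. The three profiles in (P1) all equal $\ell(a)=\ell(b)$, and those in (P2) all equal $\varrho(a)=\varrho(b)$. For (P3), the word $W_b$ has the same labelled junction rows as $W_e$, whose views from $\alpha$ and $\beta$ agree by (P1).

Likewise, $(\widetilde W_e,\widetilde W_b,\widetilde W_a)$ is a pump. It remains one when $\widetilde W_b$ is replaced by $u^{f_b,\varepsilon}v_{f_b}$. The two pumps form a pattern. ∎

*Proof of Theorem 12.* Combine Lemmas 15 and 18, using $\log M=O(n^2C)$ and $K=O(3^nnC)$. ∎

## 6 Lower bounds and proof of the main theorem

### 6.1 Doubly exponentially many clocks

Let propositions $d_1,\dots,d_m$ encode a number $D(i)\in[0,2^m)$ at each position $i$, with $d_1$ the most significant bit. Call a position $x$ *good* if no $i<x$ satisfies $D(i)=\min\{D(j):i<j\le x\}$.

**Lemma 19.** *A word has at most $2^{2^m}-1$ good positions. Some word begins with that many good positions.*

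*Proof.* For each $d\in[0,2^m)$, let $V_x(d)$ count the positions $i\le x$ such that $D(i)=d$ and $D(j)\ge d$ for all $i<j\le x$. Then $x$ is good iff all entries of $V_x$ are at most 1.

Passing from $x$ to $x+1$ increments the entry with index $D(x+1)$ and clears all entries with larger index. So the nonzero vectors $V_x$ increase strictly in the lexicographic order, which gives the upper bound.

To attain it, run a binary counter of $2^m$ bits from zero, with bit 0 the most significant. Let $D$ list the index of the bit switched on by each increment. Then $V_x$ runs through all nonzero values of the counter. ∎

**Lemma 20.** *In both settings there is a deterministic sentence $\Phi_m$ of size $O(m)$, with constants at most 1, such that $N(\Phi_m)\ge2^{2^m}-1$.*

*Proof.* The formula $\mathit{act}=\neg\mathsf Pq\wedge(\neg q\,\mathsf U_{[1,\infty)}\,q)$ holds exactly at the positions that precede the first $q$-event by at least one time unit. These *active* positions form an initial segment. Let $x$ be the last one. The sentence $\Phi_m$ will say that $x$ exists, is good and satisfies $p$.

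Put $\eta_0=\mathit{act}$ and $\sigma_0=\theta_0=\mathsf X\,\mathit{act}$. For $1\le k\le m$, put
$$\begin{aligned}
\mu_k&=\neg\big(\sigma_{k-1}\,\mathsf U\,(\eta_{k-1}\wedge\neg d_k)\big), &\eta_k&=\eta_{k-1}\wedge(d_k\leftrightarrow \mu_k),\\
\sigma_k&=\sigma_{k-1}\wedge(\mu_k\leftrightarrow\mathsf X\mu_k), &\theta_k&=\theta_{k-1}\wedge(d_k\leftrightarrow\mathsf X\mu_k).
\end{aligned}$$
For active $i$, let $\mu(i)=\min\{D(j):i\le j\le x\}$. By induction on $k$, at an active position $i$:

- $\mu_k$ is the $k$-th bit of $\mu(i)$;
- $\eta_k$ says that $D(i)$ and $\mu(i)$ agree on their first $k$ bits;
- $\sigma_k$ says that $i<x$ and that $\mu(i)$ and $\mu(i+1)$ agree on their first $k$ bits;
- $\theta_k$ says that $i<x$ and that $D(i)$ and $\mu(i+1)$ agree on their first $k$ bits.

The last three formulas are false at inactive positions. Only the first item needs an argument. The $k$-th bit of $\mu(i)$ is 0 iff some $j\in[i,x]$ satisfies $\neg d_k$ and $D(j)$ agrees with $\mu(i)$ on the first $k-1$ bits. Since $\mu(i)\le\mu(l)\le D(j)$ for $i\le l\le j$, this is exactly what the Until expresses.

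We take $\Phi_m=\mathsf G\neg\theta_m\wedge\mathsf F(\mathit{act}\wedge\neg\mathsf X\,\mathit{act}\wedge p)$, which has $O(m)$ distinct subformulas.

*The width is finite.* Moving a column $f$ of $u$ changes the active positions only if the first $q$ occurs in the continuation, at time $s+1$ for some timestamp $s\in f$ of $u$. The position $x$ then changes between the last position with timestamp at most $s$ and the last position, if any, with timestamp below $s$. If the truth of $\Phi_m$ changes, one of these positions of $u$ is good. Goodness depends only on the letters up to the position, and each good position accounts for at most two values of $s$. By Lemma 19, the width is finite.

*The sentence is deterministic.* In the finite setting this follows from Section 4.1. In the infinite setting, every model has a prefix, ending at its first $q$, all of whose continuations give models. So no SCC of $\mathcal R$ is mixed.

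*The width is large.* Place the $2^{2^m}-1$ good positions of Lemma 19 at times $0<t_1<t_2<\dots<1$. Let $p$ hold exactly at the odd-numbered ones, let $q$ hold at none, and end the prefix with an empty event at time 1. A first $q$-event at time $t_i+1$ makes the $i$-th position the last active one. Increasing $t_i$ slightly makes that position inactive and flips the truth of $\Phi_m$. So every $t_i$ lies in a sensitive column. ∎

### 6.2 Proof of Theorem 6

*Item 1.* By Section 4, $\Phi$ is deterministic iff its width is finite and, in the infinite setting, there is no oscillation. By Theorem 12, Lemma 14 and Fact 2, finiteness of the width is decidable in space polynomial in $n$ and $C$. So is the existence of an oscillation. This gives both upper bounds.

For hardness we reduce from unsatisfiability. This problem is EXPSPACE-hard for binary constants [3], and PSPACE-hard already for LTL [18]. Given $\Psi$, take fresh propositions $e,p,q$. Let $\Psi^e$ say that the $e$-events form a word satisfying $\Psi$, using the relativisation in the Appendix. Put
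$$\Phi=\Psi^e\wedge\mathsf G(p\to\mathsf F_{[1,2]}q).$$
If $\Psi$ is unsatisfiable, so is $\Phi$, which is then deterministic. Otherwise, translate a model of $\Psi$ so that it starts after time 1, mark its events with $e$, and merge it into the continuations of Example 5. This shows that $N(\Phi)=\infty$, so $\Phi$ is not deterministic.

*Item 2.* The lower bound is Lemma 8, and the automaton exists by Lemmas 9 and 11. To find it, first compute the finite number $N(\Phi)$ using Lemma 14. Then enumerate the DTAs with $N(\Phi)+1$ clocks, taking only weak ones in the infinite setting. Whether a candidate captures $\Phi$ is decided by two emptiness tests, on its products with the automata for $\Phi$ and $\neg\Phi$. The enumeration terminates.

*Item 3.* A deterministic sentence has finite width, so it has no pattern. The bound of Theorem 12 is $2^{2^{O(|\Phi|)}}$, because $n=O(|\Phi|)$ and $C\le2^{|\Phi|}$. The lower bound is Lemma 20. ∎

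## 7 Conclusion

We have determined the largest negation-closed fragment of $\mathsf{MITL}^{+p}$ that admits a deterministic translation in the sense of [1]. Recognising it is as hard as satisfiability and no harder, and the width gives the number of clocks needed up to an additive 1.

One case remains open. The proof of Lemma 8 applies to any acceptance condition on the sequence of transitions, so infinite width also rules out deterministic Büchi and parity automata. Finite width without an oscillation gives a weak automaton. The remaining sentences have finite width and an oscillation. Some of them, such as $\mathsf{GF}p$, have deterministic Büchi automata, and we do not know how to decide which ones have a deterministic Büchi or parity automaton.

## References

1. S. Akshay, P. Contractor, P. Gastin, R. Govind, B. Srivathsan. TEMPORA: Efficient verification of metric temporal properties with past in pointwise semantics. TACAS 2026. arXiv:2510.14699.
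2. R. Alur, D. Dill. A theory of timed automata. *Theor. Comput. Sci.* 126, 1994.
3. R. Alur, T. Feder, T. Henzinger. The benefits of relaxing punctuality. *J. ACM* 43, 1996.
4. C. Baier, N. Bertrand, P. Bouyer, T. Brihaye. When are timed automata determinizable? ICALP 2009.
5. M. Benedikt, C. Ley, G. Puppis. What you must remember when processing data words. AMW 2010.
6. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Log. Methods Comput. Sci.* 10, 2014.
7. P. Bouyer, B. Srivathsan, V. Vishwanath. A simple obligation to metric interval temporal logic. arXiv:2607.13598, 2026.
8. L. Clemente, S. Lasota, R. Piórkowski. Timed games and deterministic separability. ICALP 2020.
9. L. Clemente, S. Lasota, R. Piórkowski. Determinisability of register and timed automata. *Log. Methods Comput. Sci.* 18, 2022.
10. O. Finkel. Undecidable problems about timed automata. FORMATS 2006.
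11. H.-M. Ho, S. N. Krishna, K. Madnani, R. Majumdar, P. Pandya. MightyPPL: Verification of MITL with past and Pnueli modalities. arXiv:2510.01490, 2025.
12. L. Landweber. Decision problems for ω-automata. *Math. Syst. Theory* 3, 1969.
13. S. Lasota, M. Lehaut, J. Parreaux, R. Piórkowski. One-clock synthesis problems. arXiv:2601.04902, 2026.
14. O. Maler, D. Ničković, A. Pnueli. Real time temporal logic: past, present, future. FORMATS 2005.
15. O. Maler, L. Staiger. On syntactic congruences for ω-languages. *Theor. Comput. Sci.* 183, 1997.
16. D. Ničković, N. Piterman. From MTL to deterministic timed automata. FORMATS 2010.
17. J. Ouaknine, A. Rabinovich, J. Worrell. Time-bounded verification. CONCUR 2009.
18. A. P. Sistla, E. Clarke. The complexity of propositional linear temporal logics. *J. ACM* 32, 1985.
19. S. Tripakis. Folk theorems on the determinization and minimization of timed automata. *Inf. Process. Lett.* 99, 2006.
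20. A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theor. Comput. Sci.* 88, 1991.

## A Appendix: deferred proofs

### A.1 Proof of Lemma 1

We treat the future operators. The past ones are symmetric, with $\mathsf Yz$ in place of $z$.

We have $\mathsf F_{[0,0]}\psi\equiv z\,\mathsf U\,\psi$. For bounded non-singleton $I$, the formula $\mathsf F_I\psi$ is equivalent to $\Diamond_{I\setminus\{0\}}\psi$, with the additional disjunct $z\,\mathsf U\,\psi$ if $0\in I$.

The delay to the next event is at most $c\ge1$ iff $z\vee\Diamond_{(0,c]}\mathsf{true}$ holds, and similarly for a strict bound. Boolean combinations of these tests, $z$ and $\mathsf X\psi$ express $\mathsf X_I\psi$.

For nonempty $I$, let $I^<$ be the set of non-negative reals below $I$. Then
$$\varphi\,\mathsf U_I\,\psi\ \equiv\ \mathsf F_I\psi\ \wedge\ (\varphi\,\mathsf U\,\psi)\ \wedge\ \mathsf G_{I^<}\big(\varphi\wedge\mathsf X(\varphi\,\mathsf U\,\psi)\big).$$
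The first conjunct is omitted if $I$ is unbounded, and the last if $I^<$ is empty. The implication from left to right is clear. Conversely, the last two conjuncts give a witness of $\varphi\,\mathsf U\,\psi$ whose delay is not below $I$. The earlier of this witness and the witness of $\mathsf F_I\psi$ is a witness of $\varphi\,\mathsf U_I\,\psi$.

Finally, let $\mathit{first}=\neg\mathsf Y\mathsf{true}$ and $c\ge1$. At position 0, the formula $\mathsf F_{[c,c]}\psi$ is equivalent to $\mathsf F(\psi\wedge\mathsf P_{[0,c]}\mathit{first}\wedge\neg\mathsf P_{[0,c)}\mathit{first})$, and a Since with interval $[c,c]$ is false. Each rule adds a constant number of subformulas. ∎

### A.2 Proof of Lemma 14

**Relativisation.** To evaluate a formula on the events satisfying $e$, make the following replacements, and the symmetric ones for the past.

| Formula | Replacement |
|---|---|
| $\mathsf X\varphi$ | $\mathsf X(\neg e\,\mathsf U\,(e\wedge\varphi))$ |
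| $\varphi\,\mathsf U\,\psi$ | $(e\to\varphi)\,\mathsf U\,(e\wedge\psi)$ |
| $z$ | $z\wedge\mathsf X(z\,\mathsf U\,e)$ |
| $\Diamond_I\varphi$ | $\Diamond_I(e\wedge\varphi)$ |

A sentence is then evaluated at the first $e$-event.

**Encoding.** In either setting, we encode a candidate pattern as one infinite word. It merges $u$, the five continuations, and *markers* in the columns $0,\alpha,f,\beta$ of every row. The markers start at an integer time that precedes both $u$ and $-h-C$. Fresh propositions identify the origin of each event and single out the marker at time 0. Markers are listed before any other simultaneous events.

A marker $\kappa$ is made periodic by $\mathsf G(\kappa\to\Diamond_{(0,1]}\kappa\wedge\neg\Diamond_{(0,1)}\kappa)$. One timed operator constrains the starting time. The remaining requirements use only $z$ and untimed operators:

- the markers occur in cyclic order and at distinct times;
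- no other event is simultaneous with an $\alpha$-marker or a $\beta$-marker;
- $u$ is nonempty and finite, precedes the continuations, and ends at time 0;
- each continuation is finite or infinite, as the setting requires.

**Labels.** Relativisation gives the labels of the five words that extend $u$. For $u^{f,\varepsilon}v$, call an event *moved* if it belongs to $u$ and is simultaneous with an $f$-marker. Only the rule for $\Diamond_I$ changes. Let $I$ have endpoints $b<c$, and let $\varepsilon>0$.

- Between two moved events, or two unmoved events, use $I$.
- From a moved event to an unmoved one, use $(b,c]\setminus\{0\}$.
- From an unmoved event to a moved one, use $[b,c)\setminus\{0\}$.

Removing 0 is harmless, since a moved and an unmoved event of $uv$ are never simultaneous. For $\varepsilon<0$, exchange the last two intervals. We take the disjunction over both signs.

**Profiles.** At an $\alpha$-marker or $\beta$-marker, each bit of the profile of its row is an untimed formula over these labels. A view says whether $\psi$ occurs since the previous 0-marker and whether it occurs before the next one. A neighbouring label is read at the previous or next event of the word concerned.

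Conditions (P1)–(P3) equate such bits at an $\alpha$-marker and at the following $\beta$-marker, over given ranges of rows. These ranges are defined by the distance to the marker at time 0, using constants at most $h+C$. We add that exactly one of $uv$ and $u^{f,\varepsilon}v$ satisfies $\Phi$. The resulting formula has $O(n)$ subformulas and constants $O(nC)$, and its models are the encodings of patterns.

For $N(\Phi)\ge k$, use the same encoding with $k$ distinct marked columns $f_1,\dots,f_k$ and $k$ continuations $v_1,\dots,v_k$. Require that each $v_i$ witnesses the sensitivity of $f_i$. ∎
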